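\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Rmk}{Remark}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\Q}[1]{\mathbb{Q}(\sqrt{#1})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\om}{\omega}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\bin}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Aut}{Aut}

\title[2-Universal Hermitian Lattices]{2-universal Hermitian lattices of rank at most six\\ and the growth of the minimal rank}
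\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Park classified the $2$-universal Hermitian lattices of rank at most four over imaginary quadratic fields. We extend the classification to rank six and find all fields that admit rank seven. For the field of discriminant $-D$ we show that the minimal rank lies between $D^{17/10-\eps}$ and $D^{2+\eps}$, and that it is $D^{3/2+o(1)}$ if only free lattices are considered. The two lower bounds use the recent zero-free half-plane for Dirichlet $L$-functions. Without it they hold for almost all fields.
\end{abstract}

\maketitle

\section{Introduction}

A positive definite integral quadratic form is \emph{$n$-universal} if it represents every such form in $n$ variables. The first examples are sums of squares: four squares suffice for $n=1$ by Lagrange's theorem, and five suffice for $n=2$ by a theorem of Mordell \cite{Mo}.

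Over the imaginary quadratic fields $\Q{-m}$, the binary Hermitian lattices representing all positive integers were listed in \cite{EK,Iw,KP07}. M.-H.~Kim and Park \cite{KP} then proved that $2$-universal Hermitian lattices of rank three or four exist only for $m=1,2,3,7,11$, and determined them. Hu and Lourdeaux \cite{HL} have recently treated the local and the indefinite problems. In the definite case we know of no classification beyond rank four. Here we carry it to rank six (sections \ref{sec:five} and \ref{sec:six}, summarized in Theorem \ref{thm:main}). Writing $u_2(-m)$ for the minimal rank of a $2$-universal lattice, we obtain
\[
u_2(-15)=6,\qquad u_2(-19)=7,
\]
and $u_2(-m)\ge 8$ for all $m\ne 1,2,3,7,11,15,19$.

The Fifteen Theorem of Conway and Schneeberger has a Hermitian version \cite{KKP}, and criteria of the same kind for $2$-universality are given in \cite{KP} for $m=1,2,3,11$. In section \ref{sec:fin} we supply the missing case $m=7$ and the new case $m=15$. Over these six fields, therefore, the $2$-universal lattices are now known in every rank.

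In section \ref{sec:high} we ask which fields admit a given large rank. Let $-D$ be the discriminant of the field. The lower bound for $u_2(-m)$ in \cite{KP} has order $D^{1/2}$. The upper bound there is three times the class number of $\qf{1,1,1}$, which is $D^{3+o(1)}$. We prove
\[
D^{17/10-\eps}\ll u_2(-m)\ll D^{2+\eps},\qquad u_2'(-m)=D^{3/2+o(1)},
\]
where $u_2'(-m)$ is the least number of variables of a positive Hermitian \emph{form} representing all positive binary Hermitian \emph{forms}. The lower bounds need small primes with prescribed splitting. For all fields we take these from the preprint \cite{OAI}, and for almost all fields from the large sieve. Nothing else depends on \cite{OAI}. Thus the exponent is determined for forms. For lattices we expect it to be $2$, but we have not proved this.

\section{Notation and Conventions}

Let $E=\Q{-m}$ with $m$ square-free. It has discriminant $-D$, character $\chi$, class number $h$, and $w$ roots of unity. Its ring of integers is $\OO=\Z[\om]$, where $\om=\frac{1+\sqrt{-m}}2$ if $m\equiv3\pmod 4$ and $\om=\sqrt{-m}$ otherwise. We write $N$ and $\Tr$ for the norm and trace. The \emph{genus characters} are the products of local components of $\chi$, including $1$ and $\chi$. An integer prime to $a$ is a norm modulo $a$ if and only if it is killed by every genus character whose conductor divides $a$.

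\begin{Def}
A \emph{lattice} is a finitely generated torsion-free $\OO$-module $L$ with a positive definite $\OO$-valued Hermitian form $H$, linear in the first variable. We write $\ell\to L$, and say that $L$ \emph{represents} $\ell$, if $\ell$ embeds isometrically in $L$. We call $L$ \emph{$2$-universal} if it represents every lattice of rank two, free or not.
\end{Def}

We put $H(v)=H(v,v)$. Vectors with $H(v)=1$ are \emph{unit vectors}, and those with $H(v)=2$ are \emph{roots}. Free lattices are identified with their Gram matrices. In particular, $I_n=\qf{1,\dots,1}$ and $A_2=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The \emph{discriminant} $dL$ is the positive generator of the volume of $L$, and the dual lattice satisfies $dL\cdot L^\#\subseteq L$. If $L'\subseteq L$ has finite index, then $dL'=[L:L']\,dL$ and the index is the norm of an ideal. So a lattice whose discriminant is an inert prime is \emph{maximal}: it lies in no larger lattice of the same rank.

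A lattice is uniquely an orthogonal sum of indecomposable sublattices, and every unimodular sublattice is an orthogonal summand. The unimodular lattices of rank one are the $h$ lattices $[\fa]=(\fa,|x|^2/N\fa)$.

\begin{Def}
A nonzero positive semi-definite $\OO$-valued Hermitian form on a module is \emph{additively indecomposable} if it is not a sum of two such forms.
\end{Def}

If an orthogonal sum represents an additively indecomposable lattice, then so does one of its summands. For a form $H$ on $\OO^2$ we shall use the identity
\begin{equation}\label{eq:det}
\det\bigl(H-|ax+by|^2\bigr)=\det H-H\bigl((b,-a)\bigr).
\end{equation}

Suppose that $D$ is odd. Every binary lattice embeds in the space $E\otimes I_3$. By the local theory \cite{Ja}, every lattice in this space lies in a unimodular lattice on it, and these unimodular lattices form the genus $\gen I_3$. Hence every binary lattice is represented by a member of $\gen I_3$. For $m=7,15,19$ this genus has $2,5,3$ classes respectively \cite{Sch}.

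\section{Unimodular Summands}\label{sec:uni}

We begin by excluding most fields. As in the totally real case \cite{PVYY}, we count the unimodular lattices that must split off. The masses of the individual genera are known \cite{HK}. We need only their sum, which has a short proof.

\begin{Lem}\label{lem:mass}
We have $\sum_\ell |\Aut\ell|^{-1}=h(D-1)/(24w)$, where $\ell$ runs over all classes of binary unimodular lattices.
\end{Lem}

\begin{proof}
Let $r_\ell(a)$ be the number of primitive rank one sublattices of $\ell$ of discriminant $a$. Such a sublattice and its orthogonal complement are $[\fa]$ and $[\fb]$ scaled by $a$, where we may take $\fa,\fb$ prime to $aD$. The ways of gluing them to a unimodular lattice correspond to the $\beta\in\OO/a\OO$ with $N\beta\equiv -N\fb/N\fa\pmod a$. Their number is
\[
\varphi_\chi(a)\sum_\psi\psi(-N\fa\, N\fb),\qquad \varphi_\chi(a)=a\prod_{p\mid a}\Bigl(1-\frac{\chi(p)}p\Bigr),
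\]
where $\psi$ runs over the genus characters of conductor dividing $a$. On summing over the classes of $\fa$ and $\fb$, only $\psi=1$ and $\psi=\chi$ survive. Since $\chi(-1)=-1$, the sum $\sum_\ell r_\ell(a)/|\Aut \ell|$ is $(h/w)^2\varphi_\chi(a)$ if $D\nmid a$, and $0$ otherwise. As $A\to\infty$,
\[
\sum_{a\le A,\ D\nmid a}\varphi_\chi(a)\sim\Bigl(1-\frac1D\Bigr)\frac{A^2}{2L(2,\chi)},
\qquad
\sum_{a\le A}r_\ell(a)\sim\frac hw\,\frac{2\pi^2A^2}{D\,\zeta_E(2)}.
\]
The second formula follows by counting lattice points in a ball and M\"obius inversion over ideals. Comparing the two gives the lemma.
\end{proof}

Let $D>4$, and let $b$ be the number of indecomposable binary unimodular lattices. The decomposable ones have mass $h^2/8$, so the indecomposable ones have mass
\[
\mu=h(D-1-6h)/48,\qquad\text{and}\qquad b\ge2\mu.
\]
A $2$-universal lattice $L$ is split by each of them and by each $[\fa]\perp[\fa]$. Therefore
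\begin{equation}\label{eq:2h2b}
\rank L\ge 2h+2b .
\end{equation}
If $h=3$, then $D\ge23$ and $b\ge1$. If $h=2$, then $\mu=(D-13)/24$. This is $\frac1{12}$ for $D=15$, and otherwise it is $\frac7{24}$, $\frac{11}{24}$ or greater than $\frac12$, so that $b\ge2$. If $h=1$ and $D\ge67$, then $b\ge3$. Thus $\rank L\le7$ forces $D\le 11$ or $D=15,19,43$.

For $D=19$ and $43$ we have $b\ge1$ and $b\ge2$ respectively. Put
\[
K=\bin3{1+\om}{1+\ob}c,\qquad c=3\text{ and }5\text{ respectively}.
\]
Then $dK=2$, an inert prime. A vector of norm $1$ or $2$ would split $K$ as $\qf{1,2}$. But every Gram matrix of $\qf{1,2}$ with first entry $3$ has off-diagonal entry $\equiv\pm1\pmod3$. So $K$ has minimum $3$. A sum of two positive definite integral binary forms has determinant at least $4$, and by \eqref{eq:det} no form of rank one can be subtracted from $K$. Hence $K$ is additively indecomposable. It lies in no binary unimodular lattice, so \eqref{eq:2h2b} improves by $2$. This gives $\rank L\ge8$ for $D=43$.

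For $D=19$, rank $6$ would force $L=I_2\perp U\perp K$ with $U$ binary, unimodular and indecomposable. A copy of $A_2$ would then lie in $I_2$ or in $U$, which is impossible because $3$ is inert. We have proved:

\begin{Thm}\label{thm:exclude}
We have $u_2(-15)\ge6$ and $u_2(-19)\ge7$. If $m\ne1,2,3,7,11,15,19$, then $u_2(-m)\ge8$.
\end{Thm}

\section{2-Universal Quinary Hermitian Lattices}\label{sec:five}

For $m=1,2,3,11$, every $2$-universal lattice contains one of rank at most four \cite[\S6]{KP}. So new quinary lattices can occur only for $m=7$, and we assume $m=7$ in this section. Thus $\om+\ob=1$, $\om\ob=2$ and $\om^2=\om-2$. The lattice $I_3$ is $2$-universal \cite[Theorem 4]{KP}. Put
\[
P=\bin2\om\ob2,\qquad G=\bin3{\om^2}{\ob^2}3,\qquad R=\{(x,y,z)\in I_3:\om\mid x+y+z\}.
\]
Here $P\cong\{(x,y)\in I_2:\om\mid x+y\}$ has minimum $2$. The form of $G$ is $|x|^2+|y|^2+|\om x+\ob y|^2$. So $G$ has minimum $3$, and it is maximal since $dG=5$.

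Kim and Park observed that $I_2\perp A_2$ does not represent $G$. We show that this is its only failure. As in \cite{KP}, we sort representations by $I_3$ into residue classes. The classes that cannot be removed are handled by an isometry of infinite order, a device used for ternary quadratic forms by Oh \cite{Oh}.

\begin{Thm}\label{thm:almost}
Over $\Q{-7}$, the lattice $I_2\perp A_2$ represents every maximal binary lattice not isometric to $G$.
\end{Thm}

\begin{proof}
Let $e_1,e_2,\alpha,\beta$ be the standard basis of $I_2\perp A_2$. Let $\ell$ be a maximal binary lattice that it does not represent. It suffices to show that $\ell\to G$.

A \emph{frame} is a triple $(x,y,z)$ of elements of $\ell^*=\operatorname{Hom}(\ell,\OO)$ with $H=|x|^2+|y|^2+|z|^2$. Frames exist, and there are finitely many. Since $\ell$ is maximal, the members of a frame generate $\ell^*$. Since $\ell\nrightarrow\qf{1,1,2}$,
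\begin{equation}\label{eq:star}
\text{no member of a frame is divisible by $\om$ or by $\ob$.}
\end{equation}
Note that $\ell^*/\om\ell^*$ has exactly three nonzero classes.

\smallskip\noindent
Case 1) Suppose that some frame has two members congruent modulo $\om$ or $\ob$. By conjugation we may assume $x\equiv y\pmod\om$. Then $p=(x+y)/\om$, $q=(y-x)/\om$ and $z$ form a frame. As $p-q=\ob x$, the three nonzero classes modulo $\om$ are those of $p,q,x$. Also $z\not\equiv x$, because a frame generates $\ell^*$. Changing the sign of $x$ interchanges $p$ and $q$, so we may arrange that $z\equiv p$.

We can now repeat this step with $(z,p,q)$. We obtain frames $f_n=(a_n,b_n,a_{n+1})$ and signs $\epsilon_n$ for all $n\ge0$, such that $a_n\equiv b_n\pmod \om$ and
\[
\om b_{n+1}=b_n+a_n,\qquad \om a_{n+2}=\epsilon_n(b_n-a_n).
\]

Suppose that $(\epsilon_{n-1},\epsilon_n)=(-1,1)$ for some $n\ge2$, and write $f_n=(x,y,z)$. The recurrences give $\ob b_{n-1}=y-z$, $\ \ob b_{n-2}=b_{n-1}\pm x$, and
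\[
\om^3(b_{n+3}+\epsilon_{n+1}a_{n+3})=x+(1+2\om)y+2z.
\]
So $f_n$ maps $\ell$ into the sublattice of index $64$ in $I_3$ defined by
\[
y-z\equiv\ob x \pmod{\ob^2},\qquad x+(1+2\om)y+2z\equiv0\pmod{\om^4}.
\]
This sublattice contains $(1,\ob,0)$, $(\om,0,-\ob)$ and $(\ob,1,\om^2)$. Their Gram matrix
\[
\begin{pmatrix}3&\ob&1\\ \om&4&1\\ 1&1&7\end{pmatrix}
\]
has determinant $64$, so they form a basis. The vectors
\[
e_1+\alpha,\qquad -\ob e_1+\beta,\qquad \om e_1+e_2+\ob(\alpha-\beta)
\]
have the same Gram matrix. Hence $\ell\to I_2\perp A_2$, a contradiction.

It follows that $\epsilon_n$ is eventually a constant $\epsilon$. For large $n$ we then have $f_{n+1}=Wf_n$, where
\[
W(x,y,z)=\bigl(z,\ (x+y)/\om,\ \epsilon(y-x)/\om\bigr).
\]
By finiteness, some power $W^k$ with $k\ge1$ fixes the plane $\Pi=f_n(E\ell)$ pointwise. Since $\det W=\epsilon\ob/\om$ is not a root of unity, $\Pi$ is the whole fixed space of $W^k$. So $W$ preserves $\Pi$, has determinant $\pm1$ on it, and acts on $E^3/\Pi$ by $\pm\ob/\om$. The characteristic equation of $W$ is
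\[
\om t^3-t^2+\epsilon t-\epsilon\ob=0.
\]
For $\epsilon=-1$, neither of $\pm\ob/\om$ is a root. For $\epsilon=1$ the left side is $(t^2-t+1)(\om t-\ob)$. Then $\Pi=\ker(W^2-W+1)$, which is the plane $y=\ob x+\om z$. Thus $\ell\to G$.

\smallskip\noindent
Case 2) Suppose that the members of every frame run through the three nonzero classes, both modulo $\om$ and modulo $\ob$. Then the sum $s=x+y+z$ of a frame is divisible by $\om$. It is nonzero, since $\ell\nrightarrow A_2$. If $\om^2\nmid s$, then $s/\om$ is congruent modulo $\om$ to one member, and changing the sign of that member makes the sum divisible by $\om^2$.

If $s=\om^2\tau$, then $(x+\tau,y+\tau,z+\tau)$ is again a frame, because $\om^2+\ob^2=-3$. Its sum is $-\ob^2\tau$. By \eqref{eq:star}, $\tau$ is divisible by both $\om$ and $\ob$. So a sum divisible by $\om^2$ is divisible by $\om^3$, and the new sum is divisible by $\ob^3$.

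This step lowers the power of $\om$ in the sum. Repeating it, we reach a frame whose sum is divisible by $\ob^3$ but not by $\om^2$. After a permutation this frame satisfies
\[
x+y+z\equiv0\pmod{\ob^3},\qquad x+y-z\equiv0\pmod{\om^3}.
\]
These congruences define a sublattice of index $64$ in $I_3$, with basis $(1,-1,0)$, $(\om^2,0,-\om^2)$, $(\ob^2,0,\ob^2)$. The vectors
\[
e_1+e_2,\qquad -e_1-\ob e_2-\alpha+\om\beta,\qquad \ob^2e_2+\om\alpha
\]
have the same Gram matrix as this basis. So this case cannot occur.
\end{proof}

\begin{Thm}\label{thm:seven}
A lattice $L$ over $\Q{-7}$ is $2$-universal if and only if either $I_3\to L$, or $L=I_2\perp L_0$ where $L_0$ represents $A_2$ and at least one of $P$ and $G$.
\end{Thm}

\begin{proof}
Subtracting $|x-y|^2$ from $G$ leaves a form isometric to $P$, so $G\to\qf1\perp P$. Sufficiency now follows from Theorem \ref{thm:almost}.

Conversely, suppose that $L$ represents $I_2$, $A_2$ and $G$, but not $I_3$. Then $L=I_2\perp L_0$, and $L_0$ has no unit vector. Every root lies in $I_2$ or in $L_0$. As $3$ and $5$ are inert, $I_2$ represents neither $A_2$ nor $G$. In particular $A_2\to L_0$.

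The lattice $G$ is spanned by three vectors $g_i$ $(i\bmod3)$ of norm $3$, with sum $0$ and $H(g_i,g_{i+1})=\om^2$. Write $g_i=y_i+z_i$ with $y_i\in I_2$ and $z_i\in L_0$. Then $H(y_i)\in\{0,1,3\}$. If one $z_i$ vanishes, the Cauchy--Schwarz inequality gives $H(y_j)\ge4/3$ for all $j$, and so $G\to I_2$. Hence each $y_i$ is zero or a unit vector. If all are zero, then $G\to L_0$. Otherwise, after a cyclic shift, $y_1=-y_2$ is a unit vector. Then $z_1,z_2$ are roots with $H(z_1,z_2)=\om^2+1=-\ob$, and they span $P$.
\end{proof}

Let $T_7$ be the second class in $\gen I_3$. The unimodular lattice $R+\OO(\om/\ob)(1,1,1)$ has no unit vector, so it is $T_7$. The group $\Aut T_7\cong\{\pm1\}\times GL_3(\mathbb F_2)$ induces the full linear group on $T_7/\om T_7$ and on $T_7/\ob T_7$ \cite{El}. Hence every sublattice of index $2$ in $T_7$ is isometric to $R$ or to its conjugate $\overline R$. The same is clear for sublattices of index $2$ in $I_3$ that have no unit vector. So the ternary lattices of discriminant at most $2$ without unit vectors are $R$, $\overline R$ and $T_7$.

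\begin{Thm}\label{thm:quinary}
The $2$-universal quinary lattices over $\Q{-7}$ that do not contain $I_3$ are $I_2\perp R$, $\ I_2\perp\overline R$ and $I_2\perp T_7$.
\end{Thm}

\begin{proof}
The lattices $R$, $\overline R$ and $T_7$ contain $A_2$ and $P$. Conversely, let $L_0$ be a ternary lattice as in Theorem \ref{thm:seven}. We must show that $\delta=dL_0$ is at most $2$. Let $\alpha_1,\alpha_2,\alpha_3$ be roots of $A_2\subseteq L_0$ with sum $0$. For a binary sublattice $C\subseteq L_0$, formula \eqref{eq:det} shows that a basis of $C$ together with $\alpha_j$ has Gram determinant $2\,dC-H(v_j)$, where $v_j\in C$ and $v_1+v_2+v_3=0$. Here $v_j=0$ only if $\alpha_j\perp C$.

Let $C=P$. Since $3/2$ is not a norm, $A_2$ and $P$ span different planes. So some $\alpha_j$ is neither in $EP$ nor orthogonal to it, and $\delta\le4-H(v_j)\le2$.

Let $C=G$, and suppose that $\delta\ge3$. The images $c_j$ of $\alpha_j$ in $L_0/G\cong\OO$ are nonzero, and $\delta N(c_j)=10-H(v_j)$. So $N(c_j)\le3$. Since the $c_j$ have sum $0$, their norms are $1,2,2$, say in this order. The norms of the $v_j$ are then $(7,4,4)$, $(6,2,2)$ or $(5,0,0)$. The last two are impossible, as $G$ has minimum $3$ and $\sum v_j=0$. In the first case $\gamma=H(v_2,v_3)$ has trace $-1$ and norm at most $16$, so $N\gamma$ is $2$ or $16$. As $5$ divides $16-N\gamma$, the primitive vectors $v_2,v_3$ are proportional. Then $\gamma=\pm4$, a contradiction.
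\end{proof}

\section{2-Universal Senary and Septenary Hermitian Lattices}\label{sec:six}

We now show that the first two bounds in Theorem \ref{thm:exclude} are attained.

Let $m=15$, so that $\om\ob=4$. The ideals $\fp=(2,\om)$ and $\fq=(3,\sqrt{-15})$ are not principal. Let $A_3=\{(x,y,z)\in I_3:2\mid x+y+z\}$, and define the unimodular lattices
\[
J=[\fp]\cong[\fq],\qquad U_{15}=A_2+\fq A_2^\#,\qquad T_{15}=A_3+\om A_3^\#.
\]
The real vectors of $U_{15}$ and $T_{15}$ lie in $A_2$ and $A_3$. The other vectors have norm at least $\frac{15}4\cdot\frac23>2$. So these two lattices have no unit vectors, and their roots are those of the root systems $A_2$ and $A_3$. Neither contains $J$, which has the proportional roots $2$ and $\om$. Thus both are indecomposable.

Splitting a vector along $(1,1,1)$ and the orthogonal plane gives
\begin{equation}\label{eq:JU}
\{(x,y,z)\in I_3:x+y+z\in\fq\}\to J\perp U_{15}.
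\end{equation}
So the five lattices
\[
I_3,\qquad \qf1\perp J\perp J,\qquad J\perp U_{15},\qquad T_{15},\qquad \overline T_{15}
\]
lie on the same space. The last two are not isometric, since every automorphism of the root system $A_3$ preserves $T_{15}$. Hence these are the five classes of $\gen I_3$. As a check, their automorphism groups have orders $48,16,24,48,48$, in agreement with the mass $1/6$ of the genus.

\begin{Thm}\label{thm:fifteen}
The senary lattice $I_2\perp J\perp J\perp U_{15}$ over $\Q{-15}$ is $2$-universal.
\end{Thm}

\begin{proof}
It contains the second and third classes above. By conjugation, it remains to treat the binary sublattices $\ell$ of $I_3$ and of $T=T_{15}$.

Let $\ell\subset I_3$. The coordinates satisfy a nontrivial relation on $\ell$ modulo $\fq$. Up to signs and order it is $x\equiv0$, $x+y\equiv0$ or $x+y+z\equiv0$. Apply \eqref{eq:JU} to the coordinates that occur in the relation, and keep the others. This gives $\ell\to I_2\perp J\perp U_{15}$.

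Let $\ell\subset T$. Then $\ell$ lies in $T_v=\{x\in T:H(x,v)\in\overline\fp\}$ for some $v\in T\setminus\fp T$. We have $T/\fp T=A_3/\fp A_3$, and its seven nonzero classes are represented by six roots and by $(2,0,0)$. If $v$ is a root, then $T_v+\fp^{-1}v$ is unimodular and contains $\fp^{-1}v\cong J$. So it belongs to the second or third class. Finally let $v=(2,0,0)$. A vector of $T_v$ has the form $y+c\,\om(\frac12,\frac12,\frac12)$ with $y\in I_3$ and $c\in\overline\fp$. Then $2\mid c\,\om$, so $\ell\subset I_3$.
\end{proof}

Now let $m=19$, so that $\om\ob=5$. The classes of $\gen I_3$ are $I_3$, $\qf1\perp U_{19}$ and $T_{19}$ (see \cite{Sch} or \cite[\S7]{KP}), where
\[
U_{19}=\bin2\om\ob3,\qquad T_{19}=\begin{pmatrix}2&1&1\\1&3&1+\om\\1&1+\ob&3\end{pmatrix}.
\]

\begin{Thm}\label{thm:nineteen}
The septenary lattice $I_2\perp U_{19}\perp T_{19}$ over $\Q{-19}$ is $2$-universal.
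\end{Thm}

\begin{proof}
Only the binary sublattices of $I_3$ need attention. Up to signs and order of the coordinates, each lies in $L_v=\{x\in I_3:\om\mid H(x,v)\}$, where $v$ is one of
\[
(1,0,0),\quad(1,1,0),\quad(1,2,0),\quad(1,1,1),\quad(1,1,2).
\]
For the first three, $L_v$ is the orthogonal sum of $I_2$ or $I_1$ and a sublattice of $L_{(1,1,2)}$. So it suffices to prove $L_v\to T_{19}$ for the last two.

The lattice $L_v+\OO(\om/\ob)v$ is unimodular. Suppose that it has a unit vector $y=x+c(\om/\ob)v$, with $x\in L_v$. Then $\ob y\in I_3$ has norm $5$, so it has a zero coordinate. Since $\ob y\equiv c\,\om v\pmod\ob$, we get $\ob\mid c$ and $y\in L_v$. But $L_v$ has no unit vector. Hence this unimodular lattice is $T_{19}$.
\end{proof}

\section{Finiteness Theorems for 2-Universality}\label{sec:fin}

\begin{Thm}\label{thm:crit}
A lattice over $\Q{-7}$ is $2$-universal if it represents $I_2$, $A_2$ and $G$. A lattice over $\Q{-15}$ is $2$-universal if it represents $I_2$, $J\perp J$ and $U_{15}$.
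\end{Thm}

\begin{proof}
The proof of Theorem \ref{thm:seven} derived its sufficient condition from these three representations alone. In the second case, uniqueness of the orthogonal decomposition shows that the lattice of Theorem \ref{thm:fifteen} splits off.
\end{proof}

Combining the preceding theorems with \cite[\S6]{KP}, which supplies the rows $m=1,2,3,11$, we reach the classification.

\begin{Thm}\label{thm:main}
A lattice of rank at most six over an imaginary quadratic field is $2$-universal if and only if it contains one of the following lattices.
\begin{center}
\begin{tabular}{ll}
$\Q{-1}$: & $I_3$, \ $I_2\perp A_2$\\[1ex]
$\Q{-2}$: & $I_2\perp\bin2{-1+\om}{-1+\ob}2$\\[2.5ex]
$\Q{-3}$: & $I_3$, \ $\qf{1,1,2}$\\[1ex]
$\Q{-7}$: & $I_3$, \ $I_2\perp R$, \ $I_2\perp\overline R$, \ $I_2\perp\bin{A_2}B{B^*}C$\\[2.5ex]
$\Q{-11}$: & $I_2\perp\bin2\om\ob2$\\[2.5ex]
$\Q{-15}$: & $I_2\perp J\perp J\perp U_{15}$
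\end{tabular}
\end{center}
Here $C\in\{P,G\}$, and $B$ runs over the finitely many matrices in $M_2(\OO)$ that make the block matrix positive definite. Over these six fields the same statement holds in every rank. The only other field with a $2$-universal lattice of rank seven is $\Q{-19}$.
\end{Thm}

\begin{Rmk}
We have not removed repetitions or non-minimal members from the family indexed by $B$ and $C$. Nor have we determined all the $2$-universal septenary lattices over $\Q{-19}$.
\end{Rmk}

\section{2-Universal Hermitian Lattices of Large Rank}\label{sec:high}

Recall that $u_2'(-m)$ is the least rank of a free lattice representing all free binary lattices. A \emph{criterion set} is a set of binary lattices whose representation ensures $2$-universality. Implied constants depend only on $\eps$.

\begin{Thm}\label{thm:growth}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] $u_2(-m)\ll D^{2+\eps}$ and $u_2'(-m)\ll D^{3/2+\eps}$.
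\item[(b)] $u_2(-m)\gg D^{17/10-\eps}$ and $u_2'(-m)\gg D^{3/2-\eps}$. Every criterion set has $\gg D^{2-\eps}$ elements.
\end{enumerate}
Part \textup{(b)} uses the theorem of \cite{OAI} that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$. Without it, \textup{(b)} holds for all $D$ outside a set of density zero.
\end{Thm}

For criterion sets, the bound in \cite{KP} has order $D^{1/2}$. Note also that \eqref{eq:2h2b} and Siegel's estimate $h=D^{1/2+o(1)}$ already give $u_2(-m)\gg D^{3/2-\eps}$ for every field.

We need some preparation. Let $M=\OO\oplus\fa$ be one of the $h$ modules of rank two. Let $\Lambda$ be the group of all $\OO$-valued Hermitian forms on $M$, definite or not. We normalize $\det$ so that $\det H=d(M,H)$ for positive $H$. In coordinates,
\[
\det=ac-f(b_1,b_2)\quad\text{on }\Lambda\cong\Z^4,
\]
where $f$ is a primitive positive form of discriminant $-D$. As it splits off a hyperbolic plane, $\Lambda$ is alone in its genus \cite[\S1.13]{Ni}.

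Let $\Lambda^\vee$ be the dual of $\Lambda$ for the pairing $\qf{H,C}=\det(H+C)-\det H-\det C$. It is obtained by allowing the denominator $\sqrt{-D}$ off the diagonal. On $\Lambda^\vee$ the form $D\det$ is equivalent to $Dac-f$, and all its isotropic vectors lie in $\Lambda$.

The positive forms of determinant $1$ in $\Lambda\otimes\mathbb R$ make up a hyperbolic $3$-space $\mathbb H$. For $z\in\mathbb H$ let $\|C\|_z^2=\tr\bigl((z^{-1}C)^2\bigr)$. For this norm, $\Lambda$ has covolume $\sqrt D$ and $\Lambda^\vee$ is isometric to its Euclidean dual. Finite subgroups of $SL(M)$ have order at most $24$.

We shall apply Siegel's theorem \cite{Si,We} to the forms $Dac-f$ and $t^2+4pf$, where $p\nmid 2D$ is prime. If $\delta$ is the determinant of the form, the product $\mathfrak S(k)$ of its $l$-adic densities at $k\ne0$ satisfies
\begin{equation}\label{eq:sing}
\mathfrak S(k)\ll|k\delta|^\eps .
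\end{equation}
Indeed, the density modulo $l$ is at most $2$. By Gauss sums, the modulus $l^j$ with $j\ge2$ adds $O(l^{3/2-j})$ for the first form and $O(l^{1-j/2})$ for the second. So each factor is $O(1)$. For $l\nmid2k\delta$ the factors are $1+O(l^{-2})$ and $1+\psi(l)/l$ respectively, where $\psi$ is a nonprincipal character of modulus $O(|k\delta|)$.

\subsection*{The upper bounds}
As in \cite{TY} for totally real fields, we build a universal lattice from additively indecomposable ones.

\begin{Lem}\label{lem:indec}
There are $\ll D^{3/2+\eps}$ classes of additively indecomposable positive definite forms on $M$.
\end{Lem}

\begin{proof}
Let $\lambda(z)$ be the least $\|F\|_z$ with $0\ne F\in\Lambda^\vee$. By transference, the covering radius of $\Lambda$ is $\ll1/\lambda(z)$.

Let $H$ be one of our forms. Put $\Delta=\det H$ and $z_H=H/\sqrt\Delta$. For the norm at $z_H$, the open ball of radius $\sqrt\Delta/2$ about $H/2$ consists of forms strictly between $0$ and $H$. It therefore misses $\Lambda$, and so
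\[
\|H\|_{z_H}=\sqrt{2\Delta}\ll1/\lambda(z_H).
\]
If $0\ne F\in\Lambda^\vee$ is isotropic, say $F\ge0$, then $F\in\Lambda$ and $H-F$ is not positive semi-definite. Hence $\|F\|_{z_H}>\sqrt\Delta\ge1$.

Let $\nu(z)$ count the $H$ for which $z_H$ is within distance $1$ of $z$. The norms at $z$ and $z_H$ are then comparable, so all these $H$ lie in a ball of radius $O(1/\lambda(z))$. Hence $\nu(z)\ll D^{-1/2}\lambda(z)^{-4}$. By the remark on isotropic vectors,
\begin{equation}\label{eq:nu}
\nu(z)\ll D^{-1/2}\Bigl(1+\sum_{0<|k|\le D}\ \sum_{F\in\Lambda^\vee,\ D\det F=k}\|F\|_z^{-4}\Bigr).
\end{equation}

Since $\Lambda$ is alone in its genus, Siegel's theorem evaluates the mean of the inner sum over $SL(M)\backslash\mathbb H$. It is $\mathfrak S(k)$ times the integral of $\|F\|_z^{-4}$ over the quadric $D\det F=k$, for the measure $\sqrt D\,dF/d(D\det F)$, where $dF$ is Euclidean measure. This integral converges, and by homogeneity it is $O(\sqrt D/|k|)$. By \eqref{eq:sing} and \eqref{eq:nu}, the mean of $\nu$ is $\ll D^\eps$.

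By Humbert's formula \cite{EGM}, the quotient has volume $\ll D^{3/2}$. Since stabilizers have bounded order, the number of classes is $\ll\int\nu\ll D^{3/2+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}\,\textup{(a)}]
We use an argument of Cook, Fonlupt and Schrijver \cite{CFS}. Let $H\in\Lambda$ be positive. Let $H_i$ be the finitely many additively indecomposable forms with $H_i\le H$. Among the expressions $H=\sum t_iH_i$ with real $t_i\ge0$, choose one maximizing $\sum t_i$. We may take a vertex of the feasible polytope, so that at most four $t_i$ are nonzero.

The form $H-\sum\lfloor t_i\rfloor H_i$ is a sum of some number of the $H_i$, and by maximality this number is at most $3$. By the four square theorem, $H$ is a sum of at most $19$ forms $c^2H_i$ with $c\in\Z$.

An $H_i$ of rank one is pulled back from some $[\fa]$. So take $19$ copies of each $[\fa]$ and of each lattice counted in Lemma \ref{lem:indec}. Their orthogonal sum represents every positive form on $M$, and has rank $\ll D^{3/2+\eps}$. One more summand of rank one makes it free. Taking $M=\OO^2$ bounds $u_2'$, and summing over all $M$ bounds $u_2$.
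\end{proof}

\subsection*{The lower bound for forms}
We use forms whose trace against a fixed dual form is $1$, as is done over totally real fields in \cite{Ya,TY}. A quaternionic structure makes the resulting rank bound linear in the number of such forms.

\begin{Lem}\label{lem:quat}
Let $0<k\le D^{1/3}$, and suppose that $-k\equiv N\beta\pmod D$ for some $\beta\in\OO$. Then a lattice representing all free binary lattices has rank $r\gg D^{3/2}/k^2$.
\end{Lem}

\begin{proof}
We may assume that $D$ is large. Take $M=\OO^2$, and put
\[
\phi=\frac\beta{\sqrt{-D}},\qquad F=\bin1\phi{\overline\phi}{(k+N\beta)/D}.
\]
Then $F$ is positive of determinant $k/D$. Its adjugate is primitive in $\Lambda^\vee$, and $\tr(FH)=\qf{\adj F,H}$.

The $H\in\Lambda$ with $\tr(FH)=1$ form a coset of a ternary lattice. On that lattice $-\det$ is positive definite and integral, of covolume $\asymp\sqrt k$. So its covering radius is $\ll\sqrt k$. The positive $H$ are the points of the coset in an open ball of radius $\sqrt{D/(4k)}$, and there are $\gg D^{3/2}/k^2$ of them. The finite group $\Gamma=\{g\in SL_2(\OO):g^*Fg=F\}$ acts on them by $H\mapsto gHg^*$. Let $H_1,\dots,H_n$ represent the orbits. It suffices to show that $r\ge n$.

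The representations of the $H_i$ give complex $2\times r$ matrices $X_i$ with $X_iX_i^*=H_i$ and $X_iX_j^*\in M_2(\OO)$. Write $F=W^*W$ and $\Theta=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and form the $2\times2r$ matrices
\[
Z_i=\bigl(\,WX_i\ \ \ \Theta\overline{WX_i}\,\bigr).
\]
With $B=X_iX_j^*$ and $A=WBW^*$, we have
\[
Z_iZ_j^*=A+\adj(A^*)=\bin st{-\overline t}{\overline s}
\]
for some $s,t\in\mathbb C$. For $i=j$ this is $\tr(FH_i)$ times the identity. So the rows of $Z_i$ are orthonormal, and $|s|^2+|t|^2\le1$ for all $i,j$.

The matrix $g=W^{-1}Z_iZ_j^*W=BF+\adj(B^*F)$ is integral. Indeed, the diagonal of $F$ is integral, and its off-diagonal part contributes
\[
\bin{\Tr(b_{12}\overline\phi)}{(b_{11}-\overline b_{11})\phi}{(b_{22}-\overline b_{22})\overline\phi}{\Tr(b_{21}\phi)}\in M_2(\OO).
\]
Hence $|s|^2+|t|^2=\det g$ is $0$ or $1$. If it is $1$, then $g\in\Gamma$ and $Z_i=(Z_iZ_j^*)Z_j$. This gives $X_i=gX_j$, so $i=j$. Thus the $2n$ rows of $Z_1,\dots,Z_n$ are orthonormal in $\mathbb C^{2r}$, and $n\le r$.
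\end{proof}

\subsection*{The lower bound for lattices}
\begin{Def}
Let $x\ge1$. A binary lattice $(M,H)$ is \emph{$x$-rigid} if its discriminant is an odd inert prime and, for every $C\in\Lambda\setminus\Z H$, the two eigenvalues of $H^{-1}C$ differ by more than $x$.
\end{Def}

\begin{Lem}\label{lem:many}
Let $p$ be an odd inert prime with $p^2x^3\le D^{1/2-\eps}$. If $D$ is large, there are $\gg h(Dp)^{1-\eps}$ classes of $x$-rigid lattices of discriminant $p$.
\end{Lem}

\begin{proof}
Fix $M$. To a positive $H\in\Lambda$ of determinant $p$ we attach the positive ternary form
\[
q_H(C)=\qf{H,C}^2-4p\det C\qquad\text{on }\Lambda/\Z H.
\]
Its value is $p^2$ times the squared difference of the eigenvalues of $H^{-1}C$. So $(M,H)$ is $x$-rigid exactly when $\min q_H>p^2x^2$. The diagonal form $H_0$ with $a=1$, $c=p$ gives $q_{H_0}\cong t^2+4pf$.

Every class in the genus of $q_{H_0}$ is some $q_H$. To see this, identify $\Lambda/\Z H_0$ with the projection $\Lambda_0$ of $\Lambda$ to $H_0^\perp$. A class in its genus is $g\Lambda_0$ for an adelic isometry $g$ of $H_0^\perp$. Extend $g$ by fixing $H_0$. Then $g\Lambda$ contains $H_0$ and projects onto $g\Lambda_0$. An isometry $g\Lambda\cong\Lambda$ takes $\pm H_0$ to the required $H$.

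By the mass formula \cite{CS}, this genus has mass
\[
\gg\prod_{l\mid Dp,\ l>2}\frac{l-1}2\gg(Dp)^{1-\eps}.
\]
By Siegel's theorem and \eqref{eq:sing}, the weighted mean number of nonzero vectors of value at most $p^2x^2$ is
\[
\ll\sum_{k\le p^2x^2}\frac{\sqrt k}{p\sqrt D}\,\mathfrak S(k)\ll p^2x^3D^{-1/2+\eps/2}=o(1).
\]
So classes of minimum greater than $p^2x^2$ carry at least half of the mass. Isometric lattices give equivalent forms $q_H$. Summing over the $h$ modules $M$ finishes the proof.
\end{proof}

Rigid sublattices of a lattice need not be orthogonal to one another. We show that a cubic trace vanishes, and then adapt Rosenfeld's argument for almost orthogonal vectors \cite{Ro}.

\begin{Lem}\label{lem:rigid}
Let $x$ exceed a suitable absolute constant. If $L$ contains $n$ distinct $x$-rigid sublattices of discriminant at most $x$, then $\rank L\ge n$.
\end{Lem}

\begin{proof}
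Call them $\ell_i$, and put $p_i=d\ell_i$. Let $\pi_i$ be the orthogonal projection of $EL$ onto $V_i=E\ell_i$. Then $p_i\pi_iL\subseteq p_i\ell_i^\#\subseteq L$.

The form $p_jH(\pi_ju,v)$ on $\ell_i$ is thus integral and Hermitian, and it lies between $0$ and $xH$. By rigidity it is an integer multiple of $H$. So $\pi_j$ multiplies norms on $V_i$ by a constant $t_{ij}\in p_j^{-1}\Z$, and $t_{ij}=\frac12\tr(\pi_i\pi_j)=t_{ji}$. For $i\ne j$ we have $V_i\ne V_j$ by maximality, so $t_{ij}<1$. Hence $t_{ij}=0$ unless $p_i=p_j$.

We claim that $\tr(\pi_i\pi_j\pi_k)=0$ for distinct $i,j,k$. We may assume that $t=t_{ij}t_{jk}t_{ki}\ne0$. The three discriminants are then one prime $p$. The number $t$ has exact denominator $p^3$, so it is not a rational square.

Let $\gamma=\pi_i\pi_j\pi_k|_{V_i}$. The form $S(u,v)=p^2H((\gamma-\gamma^*)u,v)$ on $\ell_i$ is integral and skew-Hermitian. Take $M=\ell_i$ and $z=H/\sqrt p$. Then $F=2S/\sqrt{-D}$ lies in $\Lambda^\vee$, and $\|F\|_z\ll p^{5/2}/\sqrt D$. If $F\ne0$, the ternary lattice $\Lambda\cap F^\perp$ has covolume $\ll p^{5/2}$. By rigidity, its first successive minimum is $\gg\sqrt p$ and the other two are $\gg x\sqrt p$. Minkowski's second theorem gives $x^2\ll p\le x$, which is false for large $x$.

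So $\gamma$ is self-adjoint, and $\gamma^2=\gamma^*\gamma=t$. Its trace is rational and its eigenvalues lie in $\{\pm\sqrt t\}$. Hence its trace is $0$, as claimed.

Now put $\Sigma=\sum\pi_i$ and $e=\sum_{i\ne j}\tr(\pi_i\pi_j)$. Then
\[
\tr\Sigma=2n,\qquad\tr\Sigma^2=2n+e,\qquad\tr\Sigma^3=2n+3e.
\]
Since $\Sigma$ is positive semi-definite,
\[
0\le\tr\bigl((\Sigma-2)^2(\Sigma+1)\bigr)=\tr\Sigma^3-3\tr\Sigma^2+4\rank L=4(\rank L-n).\qedhere
\]
\end{proof}

It remains to supply the small primes. We write $\pi(x)$ for the prime counting function.

\begin{Lem}\label{lem:primes}
Fix $0<\eta<1$. For all large $D$ there is an $x\in[D^\eta,2D^\eta]$ such that
\[
\sum_{\psi\ne1}\Bigl|\sum_{p\le x}\psi(p)\Bigr|\le\frac{\pi(x)}4,
\]
where $\psi$ runs over the genus characters. Without \cite{OAI}, this holds for all $D$ outside a set of density zero.
\end{Lem}

\begin{proof}
By \cite{OAI} and the explicit formula, each inner sum is $\ll x^{7/8}\log^2(Dx)$. There are $D^{o(1)}$ genus characters, so the first assertion follows.

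For the second, let $Y/2<D\le Y$ and $x=Y^\eta$. Discard the $O(Y/\log Y)$ values of $D$ with more than $\log^2Y$ divisors. Call a primitive character $\psi\ne1$ \emph{bad} if its sum exceeds $\pi(x)/\log^3Y$ in absolute value. Apply the large sieve inequality \cite{IK} to the $j$th power of the sum, with $j=\lceil2/\eta\rceil$. It shows that at most $\log^AY$ characters of conductor at most $Y$ are bad, for some $A=A(\eta)$. By the Siegel--Walfisz theorem their conductors exceed $\log^{A+1}Y$ when $Y$ is large. So only $O(Y/\log Y)$ values of $D$ have a bad genus character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}\,\textup{(b)}]
Let $\eps$ be small and $D$ large, and let $x$ be as in Lemma \ref{lem:primes}. Summing $\sum_\psi\psi(-p)$ over $p\le x$, we find a prime $k\le x$, not dividing $D$, with $\psi(-k)=1$ for all $\psi$. Then $-k$ is a norm modulo $D$. With $\eta=\eps/2$, Lemma \ref{lem:quat} gives $u_2'(-m)\gg D^{3/2-\eps}$.

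Taking $\psi=\chi$, we see that at least $\pi(x)/3$ odd primes up to $x$ are inert. Their sum is $\gg\pi(x)^2$. With $\eta=\frac1{10}-\eps$, Lemma \ref{lem:many} applies to all of them. It gives
\[
\gg hD^{1-2\eps}\pi(x)^2\gg D^{17/10-5\eps}
\]
classes of $x$-rigid lattices of discriminant at most $x$. By Lemma \ref{lem:rigid}, $u_2(-m)$ is at least their number.

Finally, with $\eta=\frac14-\eps$ the same count gives $\gg D^{2-5\eps}$ classes of $1$-rigid lattices. These are additively indecomposable and maximal. The orthogonal sum of the members of a finite criterion set is $2$-universal. So each $1$-rigid lattice is represented by a member, and is therefore isometric to it. Renaming $\eps$ completes the proof.
\end{proof}

\begin{Rmk}
By Theorem \ref{thm:growth}, the number of fields with a $2$-universal lattice of rank $r$ lies between $r^{1/2-\eps}$ and $r^{10/17+\eps}$ for large $r$. The last paragraph of the proof shows that the exponent $2$ in \textup{(a)} cannot be lowered for orthogonal sums of unary and binary lattices. Whether $u_2(-m)=D^{2+o(1)}$ remains open.
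\end{Rmk}

\end{document}
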